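\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frgl}{\mathfrak{gl}}
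\newcommand{\frpsl}{\mathfrak{psl}}
\newcommand{\frosp}{\mathfrak{osp}}
\newcommand{\frel}{\mathfrak{el}}
\newcommand{\frbr}{\mathfrak{br}}
\newcommand{\Lss}{\mathcal{L}^{\textup{ss}}}
\newcommand{\TBr}{\mathcal{T}_{\mathrm{Br}}}
\newcommand{\la}[2]{\langle #1\mid #2\rangle}
\newcommand{\ptriple}[1]{\boldsymbol{(}#1\boldsymbol{)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Simple $J$-ternary algebras in characteristic $3$]{The simple $J$-ternary algebras in
characteristic $3$ and their Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


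\begin{abstract}
The finite-dimensional simple $J$-ternary algebras over an algebraically closed field of
characteristic $3$ are classified, with no hypothesis on their Jordan algebras, and the Lie
superalgebra that each of them yields by semisimplification is determined. Besides the known examples,
there are one four-dimensional algebra, a family built from transitive Jacobi algebras, and an infinite
series with symmetric triple product. This last series disproves a conjecture of Elduque. As a
consequence, all the simple Lie superalgebras that come from $J$-ternary algebras are listed.
\end{abstract}

\maketitle

\section{Introduction}

Building on Kannan's use of tensor categories \cite{Kannan}, Cunha and Elduque \cite{CE} and,
independently, Smet \cite{Smet1} recently attached a weak Lie superalgebra $\Lss(\cT)$ to each
$J$-ternary algebra $\cT$ of characteristic $3$. They computed it for the prototypical algebras and for
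those that come from the known simple structurable algebras. Several exceptional Lie superalgebras
appear in this way, among them $\frg(3,3)$, $\frel(5;3)$ and $\frg(6,6)$.

These results concern a list of examples because, as noted in \cite[\S 5]{CE}, the simple $J$-ternary
algebras had not been classified in characteristic $3$. What was known depends on the Jordan algebra
$\cJ$ of $\cT$ (see \cite[\S 1.2]{Smet1}). If $\cJ$ is the ground field, one has Brown's
classification of the Freudenthal triple systems \cite{Brown84,Eld06}. Hein dealt with simple $\cJ$
of degree at least $3$ in \cite{Hein81}, but his work on degree $2$ \cite{Hein83} excludes
characteristic $3$. For $\cJ=0$, Elduque conjectured that a simple algebra must have dimension $2$
\cite[\S 3]{Eld06}. Finally, Smet \cite{Smet2} discovered that the Frank Lie algebras give simple
$J$-ternary algebras in which $\cJ$ is neither zero nor simple, and suggested that they might be the
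only ones.

\smallskip

Our aim is to settle all these cases, and so to replace the examples in \cite{CE} by the complete list
of the simple $J$-ternary algebras and their superalgebras.

\smallskip

The answer is Theorem \ref{th:main}. Exactly three items have to be added to the known ones.
\begin{itemize}
\item In degree $2$ there is one more algebra, of dimension $4$. It lives in Brown's
$29$-dimensional Lie algebra, and its superalgebra is $\frosp(1\vert 2)\oplus\frosp(1\vert 2)$.
\item If $\cJ$ is neither zero nor simple then, apart from Smet's algebras, there is a family
$\cT(\cO,\beta)$, where $\cO$ is any transitive Jacobi algebra (for instance, one that defines a
Hamiltonian or contact Lie algebra of Cartan type) and $\beta\in\{0,1\}$.
\item For $\cJ=0$ there is exactly one simple algebra of dimension $3^n-1$ for each $n\geq 1$, and no
other. Thus Elduque's conjecture is false.
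\end{itemize}
It follows that the only simple Lie superalgebras $\Lss(\cT)$ that are missing from \cite{CE} are the
derived contact superalgebras $K(1,1;n)^{(1)}$ (Corollary \ref{co:simple}). The case $\cJ=\FF$ is
quoted from \cite{Brown84,Eld06}, and the superalgebras of the known examples from
\cite{CE,Eld06,Smet2}. All the other cases are proved here, without using Hein's classifications.

\smallskip

Section \ref{se:basic} collects the identities that we need and splits the problem into three cases.
Section \ref{se:examples} describes the algebras that occur. Section \ref{se:simpleJ} treats simple
$\cJ$ by means of the weights of spin modules, and Section \ref{se:local} treats local associative
$\cJ$. In Section \ref{se:null} we have $\cJ=0$, and a commutative algebra has to be recovered from the
triple product. The results are put together in Section \ref{se:main}.

\bigskip

\emph{Throughout, $\FF$ is an algebraically closed field of characteristic $3$. Apart from some
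auxiliary rings of polynomials and series, all algebras and modules are finite-dimensional over $\FF$.}

\section{\texorpdfstring{$J$}{J}-ternary algebras and their Jordan algebras}\label{se:basic}

In this section we fix the notation and find out which Jordan algebras can be attached to a simple
$J$-ternary algebra.

\begin{definition}[{\cite{Hein75}; see also \cite{Allison}}]
A \emph{$J$-ternary algebra} is a vector space $\cT$ with a trilinear product $xyz$ such that
\begin{equation}\label{eq:JT}
xy(uvz)=(xyu)vz+u(yxv)z+uv(xyz),\qquad xyz-zyx=zxy-xzy.
\end{equation}
An \emph{ideal} is a subspace $\cI$ with $\cI\cT\cT+\cT\cI\cT+\cT\cT\cI\subseteq\cI$, and $\cT$ is
\emph{simple} if $\cT\cT\cT\neq 0$ and its only ideals are $0$ and $\cT$.
\end{definition}

Put $L(x,y)z=xyz$ and
\[
\la xy=L(y,x)-L(x,y),\qquad d_{x,y}=L(x,y)+L(y,x).
\]
These are the operators $K(x,y)$ and $S(x,y)$ of \cite{CE}. Their spans will be denoted by $\cJ$ and
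$\cD$. We write $a\cdot b=\frac12(ab+ba)$ for operators $a,b$. As the characteristic is $3$,
\begin{equation}\label{eq:product}
xyz=\la xy z-d_{x,y}z.
\end{equation}

\begin{lemma}\label{le:identities}
The maps $\la{.}{.}$ and $d$ are $\cD$-invariant and, for $a\in\cJ$ and $x,y,z\in\cT$,
\begin{subequations}
\begin{gather}
\la{ax}{y}+\la{x}{ay}=2a\cdot\la xy,\label{eq:A}\\
\la{ax}{y}-\la{x}{ay}=[d_{x,y},a],\label{eq:B}\\
d_{x,ay}-d_{ax,y}=[a,\la xy],\label{eq:C}\\
d_{x,y}z-d_{z,y}x=\la xy z+\la yz x+\la zx y.\label{eq:D}
\end{gather}
\end{subequations}
Conversely, a skew-symmetric map $\la{.}{.}$ and a symmetric map $d$ from $\cT\times\cT$ to $\End(\cT)$
that are invariant under all $d_{x,y}$ and satisfy \eqref{eq:B}--\eqref{eq:D} come from the $J$-ternary
algebra with product \eqref{eq:product}.
\end{lemma}

\begin{proof}
The first part is in \cite[Theorems 2.13 and 2.14]{CE}. Conversely, \eqref{eq:B} and \eqref{eq:C} give
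$[a,L(x,y)]=L(ax,y)-L(x,ay)$. Together with the invariance, this is the first identity in
\eqref{eq:JT}. By \eqref{eq:D}, both sides of the second one equal $\la xz y$.
\end{proof}

Thus $\cJ$ is a Jordan algebra, $\cD$ is a Lie algebra acting on it by derivations, and
$[\cJ,\cJ]\subseteq\cD$. Adding \eqref{eq:A} and \eqref{eq:B} gives
\begin{equation}\label{eq:AB}
\la{ax}{y}=a\cdot\la xy+\tfrac12[d_{x,y},a].
\end{equation}

Let $V$ be a plane with a symplectic form $(.\mid.)$, and let
$\gamma_{u,v}=(u\mid .)v+(v\mid .)u$. By \cite[Theorem 2.14]{CE},
\[
\cL(\cT)=\bigl(\frsl(V)\otimes(\FF\,\id+\cJ)\bigr)\oplus(V\otimes\cT)\oplus\cD
\]
is a Lie algebra. Its first and last summands form a subalgebra of $\frgl(V\otimes\cT)$ acting
naturally on $V\otimes\cT$, and
\begin{equation}\label{eq:bracket}
[u\otimes x,v\otimes y]=\gamma_{u,v}\otimes\la xy+(u\mid v)d_{x,y}.
\end{equation}
The same theorem has a converse. Suppose that $\mathbf{SL}(V)$ acts on a Lie algebra by automorphisms,
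that its differential is the adjoint action of a subalgebra $\frsl(V)$, and that the Lie algebra is a
sum of adjoint, natural and trivial modules. (This is an \emph{inner short
$\mathbf{SL}_2$-structure}.) If $V\otimes\cT$ is the sum of the natural modules, then
\eqref{eq:bracket} and \eqref{eq:product} make $\cT$ a $J$-ternary algebra.

The semisimplification of $\cL(\cT)$ is
\[
\Lss(\cT)=\cD\oplus\cT,\qquad [d,x]=dx,\quad [x,y]=d_{x,y},
\]
with even part $\cD$ and odd part $\cT$ \cite[Corollary 4.3]{CE}. It is a \emph{weak} Lie superalgebra:
it satisfies the multilinear axioms, and it is a Lie superalgebra when $d_{x,x}x=0$ for all $x$.

\begin{lemma}\label{le:cubic}
We have $d_{y,x}x=d_{x,x}y$. The map $x\mapsto d_{x,x}x$ is additive, and $\cD$ annihilates its values.
\end{lemma}

\begin{proof}
The first claim is a case of \eqref{eq:D}. It gives $2d_{y,x}x+d_{x,x}y=0$, which implies the others.
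\end{proof}

We will use Block's theorem \cite{Block}: an algebra with nonzero product and with no nonzero proper
ideal invariant under all derivations is isomorphic to $\cJ_0\otimes\cO$, where $\cJ_0$ is simple and
$\cO=\FF[t_1,\dots,t_m]/(t_1^3,\dots,t_m^3)$, $m\geq 0$. The facts on simple Jordan algebras used below
can be found in \cite{JacobsonJordan}. In particular, they are unital and, except for $\FF$, they
contain idempotents other than $0$ and $1$.

\begin{proposition}\label{pr:simple}
The radical of $\la{.}{.}$ is an ideal of $\cT$. If $\cJ\neq0$, then $\cT$ is simple if and only if
$\la{.}{.}$ is nondegenerate, $\id\in\cJ$, and $\cJ$ has no nonzero proper $\cD$-invariant ideal.
\end{proposition}

\begin{proof}
By \eqref{eq:D}, a subspace $\cI$ is an ideal if and only if it is invariant under $\cJ$ and $\cD$ and
contains $\la{\cI}{\cT}\cT$. This applies to the radical, by \eqref{eq:A}.

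Let $\cT$ be simple, so that the radical is zero, and let $I\neq0$ be a $\cD$-invariant ideal of $\cJ$.
By \eqref{eq:AB}, $\la{I\cT}{\cT}\subseteq I$, so $I\cT$ is an ideal of $\cT$. Hence $I\cT=\cT$ and
$I=\cJ$. In particular $\cJ\cT=\cT$. Then $\cJ\cdot\cJ\neq0$, since a space of anticommuting operators
generates a nilpotent algebra. By Block's theorem $\cJ$ has a unit, which acts as the identity on
$\cJ\cT=\cT$.

Conversely, assume the three conditions and let $\cI\neq0$ be an ideal of $\cT$. Then $\la{\cI}{\cT}$
is a nonzero $\cD$-invariant ideal of $\cJ$ by \eqref{eq:A}. So it contains $\id$, and $\cI=\cT$.
\end{proof}

\begin{proposition}\label{pr:three}
If $\cT$ is simple, then $\cJ$ is zero, or simple, or a local associative algebra other than $\FF$.
\end{proposition}

\begin{proof}
If $\cJ\neq0$, write $\cJ=\cJ_0\otimes\cO$ as above. We must show that $\cJ_0\neq\FF$ forces
$\cO=\FF$. Take an idempotent $e\neq0,1$ in $\cJ_0$ and an element $z$ of the center $Z=1\otimes\cO$. The
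identity
\begin{equation}\label{eq:double}
[[a,b],c]=4\bigl(a\cdot(b\cdot c)-b\cdot(a\cdot c)\bigr)
\end{equation}
shows that $[z,e]$ commutes with $e$. Thus $[z,e]=[z,e^2]=2e[z,e]$, and $[z,e]=0$ because $\id-2e$ is
invertible. Derivations preserve $Z$, so $b(x,y)=[d_{x,y},z]=\la{zx}{y}-\la{x}{zy}$ lies in $Z$. By
\eqref{eq:A}, $2e\cdot b(x,y)=b(ex,y)+b(x,ey)$ lies in $Z$ too, which forces $b(x,y)=0$. Hence $\cD$
kills $Z$, and the maximal ideal of $\cO$ generates a proper $\cD$-invariant ideal of $\cJ$. It must
be zero.
\end{proof}

\section{Examples of simple \texorpdfstring{$J$}{J}-ternary algebras}\label{se:examples}

This section presents the algebras in the classification, beginning with the known ones. When another
product is around, the triple product will be written $\ptriple{x,y,z}$.

\subsection{The known examples}

\begin{example}[Prototypical algebras]\label{ex:proto}
Let $(\cA,*)$ be a unital associative algebra that is simple as an algebra with involution, and let
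$\cT\neq0$ be a left $\cA$-module with a nondegenerate skew-hermitian form $h$. The product
$\ptriple{x,y,z}=h(x,y)z+h(z,x)y+h(z,y)x$ is $J$-ternary \cite[Example 2.9]{CE}, and
\[
\la xy=h(y,x)-h(x,y)=-h(x,y)-h(x,y)^*.
\]
So $\cJ$ is the simple Jordan algebra $\cH(\cA,*)$ of symmetric elements. If $\la x{\cT}=0$, the right
ideal $h(x,\cT)$ consists of skew-symmetric elements, which have trace zero, so it vanishes. Hence $\cT$
is simple by Proposition \ref{pr:simple}.
\end{example}

\begin{example}[Tensor products]\label{ex:tensor}
Let $\cC_1$ be the Cayley algebra, $\cC_2$ a unital composition algebra, and $s$ a skew-symmetric
element of the structurable algebra $\cC_1\otimes\cC_2$ with invertible left multiplication. Then
$\cC_1\otimes\cC_2$ is a $J$-ternary algebra with $\ptriple{x,y,z}=V_{x,sy}(z)$, where
$V_{a,b}(c)=(a\bar b)c+(c\bar b)a-(c\bar a)b$. Its Jordan algebra is the Jordan algebra
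$\FF\,\id\oplus W$ of a nondegenerate quadratic form, with $\dim W=5+\dim\cC_2$
\cite[Theorem 3.8 and \S6.3]{CE}.
\end{example}

\begin{example}[Symplectic triple systems]\label{ex:sts}
By Lemma \ref{le:identities}, the $J$-ternary algebras with $\cJ=\FF\,\id$ are the symplectic triple
systems of \cite{Eld06}, with product $[xyz]=d_{x,y}z$. Those with nondegenerate form are given by
\cite[Propositions 2.4 and 2.7, Theorem 2.32]{Eld06}, which rests on \cite{Brown84}. They are:
\begin{itemize}
\item the systems of symplectic, special and orthogonal type, that is, the prototypical algebras with
$\cH(\cA,*)=\FF1$;
\item the planes $\cT_{2,\epsilon}$, $\epsilon\in\FF^\times$, with $d_{x,y}=-\epsilon\gamma_{x,y}$;
\item two planes with a basis $\{e,r\}$ such that $\la re=\id$ and $d_{e,e}e=\beta r$,
$\beta\in\{0,1\}$, all the other products $[xyz]$ of basis elements being zero;
\item an eight-dimensional system $\cT_8$;
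\item the systems $\cT_{H_3(\cC)}$, of dimensions $14$, $20$, $32$ and $56$, attached to the Jordan
algebras of hermitian $3\times3$ matrices over the unital composition algebras.
\end{itemize}
All of them are simple $J$-ternary algebras by Proposition \ref{pr:simple}, although those in the third
item are not simple for the product $[xyz]$.
\end{example}

Let $\cO(1;n)$, $n\geq1$, be the divided power algebra. It has a basis $t^{(i)}$, $0\leq i<3^n$, with
$t^{(i)}t^{(j)}=\binom{i+j}{i}t^{(i+j)}$, and a derivation $\partial\colon t^{(i)}\mapsto t^{(i-1)}$.
The contact Lie superalgebra $K(1,1;n)$ has even part $\cO(1;n)\partial$ and odd part $\cO(1;n)$, with
$[f\partial,g]=\partial(fg)$ and $[f,g]=-fg\partial$. Its derived algebra $K(1,1;n)^{(1)}$ is simple. It
has the same even part, and odd part $\partial\,\cO(1;n)$ \cite[\S1.2]{Smet2}.

\begin{example}[Frank type]\label{ex:frank}
The space $\cF_n=\cO(1;n)$ with $\ptriple{f,g,h}=g(h\,\partial f-f\,\partial h)$ is a simple
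$J$-ternary algebra, and $\Lss(\cF_n)\cong K(1,1;n)$ \cite{Smet2}. (The product in \cite{Smet2} has the
opposite sign. Over $\FF$, scaling the product does not change the isomorphism class.)
\end{example}

\subsection{Null algebras}

We call $\cT$ \emph{null} if $\cJ=0$. Equivalently, the triple product is symmetric and every $L(x,y)$
is a derivation.

\begin{proposition}\label{pr:Nn}
The space $\cN_n=\partial\,\cO(1;n)$ with $\ptriple{f,g,h}=\partial(fgh)$ is a simple null $J$-ternary
algebra of dimension $3^n-1$, and $\Lss(\cN_n)\cong K(1,1;n)^{(1)}$.
\end{proposition}

\begin{proof}
Each map $u\mapsto\partial(ku)$ is a derivation of the triple product, because
\[
\partial(ku)vw+u\,\partial(kv)w+uv\,\partial(kw)=3(\partial k)uvw+k\,\partial(uvw)=k\,\partial(uvw).
\]
The products $fg$ with $f,g\in\cN_n$ span $\cO(1;n)$, since $1\in\cN_n$ and
$t^{(1)}t^{(3^n-2)}=-t^{(3^n-1)}$. A nonzero ideal is invariant under $L(1,1)=\partial$, so it contains
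$1$ and then all $\partial(fg)$. Finally, $\cO(1;n)\partial$ acts faithfully on $\cN_n$, and $d_{f,g}$
is the action of $-fg\partial$.
\end{proof}

This example was suggested by \cite{BMP}, where the Hamiltonian Lie algebras $H(2;(1,n))^{(2)}$ are
shown to have a nonsolvable algebra of outer derivations.

\subsection{A four-dimensional algebra}

Let $\TBr=V_1\perp V_2$ be the orthogonal sum of two symplectic planes. Write
$x\wedge y=(y\mid.)x-(x\mid.)y$, and define
\[
\begin{aligned}
\la xy&=(x\mid y)\,\id, & d_{x,y}&=-\gamma_{x,y} &&\text{if }x,y\in V_i,\\
\la xy&=x\wedge y, & d_{x,y}&=0 &&\text{if }x\in V_i,\ y\in V_j,\ i\neq j.
\end{aligned}
\]

\begin{proposition}\label{pr:TBr}
$\TBr$ is a simple $J$-ternary algebra, $\cJ$ is the Jordan algebra of a nondegenerate quadratic form
in four variables, and $\Lss(\TBr)\cong\frosp(1\vert2)\oplus\frosp(1\vert2)$.
\end{proposition}

\begin{proof}
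Both maps are invariant under $\cD=\frsl(V_1)\oplus\frsl(V_2)$. We have $\cJ=\FF\,\id\oplus W$, where
$W$ is the space of self-adjoint operators that interchange $V_1$ and $V_2$. The square of $a\in W$ is
the scalar $\det(a\colon V_1\to V_2)$, computed in symplectic bases.

Let $a\in W$. If $x,y\in V_i$, then $ax\wedge y-x\wedge ay=[a,\gamma_{x,y}]$, which is \eqref{eq:B},
and both sides of \eqref{eq:C} vanish. If $x,y$ lie in different planes, then
$[a,x\wedge y]=\gamma_{ax,y}-\gamma_{x,ay}$, which is \eqref{eq:C}, and both sides of \eqref{eq:B}
vanish. For $x,y,z$ in one plane, both sides of \eqref{eq:D} are multiples of
$(x\mid y)z+(y\mid z)x+(z\mid x)y=0$. Otherwise the left side is zero, and the right side is an
alternating expression equal to $3(x\mid y)z=0$ for $x,y\in V_i$, $z\in V_j$. Now apply
Lemma \ref{le:identities} and Proposition \ref{pr:simple}. The last claim is clear from the definition
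of $d$.
\end{proof}

As \S\ref{ss:spin} shows, $\cL(\TBr)$ is the sum of $\frso_7$ and its spin module. This is Brown's
$29$-dimensional Lie algebra \cite{Brown82,Eld07}.

\subsection{\texorpdfstring{$J$}{J}-ternary algebras from Jacobi algebras}

Let $\cO$ be a unital commutative associative algebra with a derivation $E$ and a skew-symmetric
biderivation $\omega$. Put
\begin{equation}\label{eq:jacobi}
\{f,g\}=\omega(f,g)+fEg-gEf,\qquad X_f=fE+\omega(f,.)\in\Der(\cO).
\end{equation}
If $\{.,.\}$ is a Lie bracket, $\cO$ is a \emph{Jacobi algebra} \cite{Lich}. For $E=0$ these are the
Poisson algebras. A Jacobi algebra is \emph{transitive} if no nonzero proper ideal of the associative
algebra $\cO$ is invariant under all $X_f$. Examples are $\FF$ itself and the divided power algebras
with the bracket of a symplectic or contact form. These forms are classified in \cite{Skryabin}.

The next computation will serve both to construct our algebras and to recognize them.

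\begin{lemma}\label{le:normal}
Let $\cT$ be a $J$-ternary algebra and let $a\mapsto\hat a$ be an isomorphism from a unital commutative
associative algebra $\cO$ onto $\cJ$, with $\hat1=\id$. Let $e,r\in\cT$, and put $e_f=\hat fe$,
$r_f=\hat fr$. Assume that $\cT=e_\cO\oplus r_\cO$, that $r_\cO$ is $\cD$-invariant, and that
\begin{equation}\label{eq:normal}
\hat ae_f=e_{af}+r_{\omega(a,f)},\quad \hat ar_f=r_{af},\quad
\la{r_f}{e_g}=\widehat{fg},\quad \la{r_f}{r_g}=0,
\end{equation}
for a skew-symmetric biderivation $\omega$. Define $E$ by $[d_{e,e},\hat a]=\widehat{Ea}$.
\begin{enumerate}
\item[(i)] We have $\la{e_f}{e_g}=\widehat{\{f,g\}}$, $[d_{e_f,e_g},\hat a]=\widehat{X_{fg}a}$ and
$[d_{r_f,y},\hat a]=0$.
\item[(ii)] If $d_{e,e}e=r_\beta$ with $\beta\in\cO$, then $\cO$ is a Jacobi algebra and
\[
d_{e_f,e_g}=P_{fg}+Q_{E\omega(g,f)+\omega(g,Ef)},\quad
d_{r_f,e_g}=Q_{E(fg)+\omega(f,g)},\quad d_{r_f,r_g}=0,
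\]
where
\[
P_fe_h=e_{X_fh+hEf}+r_{\omega(h,Ef)+\beta fh},\quad P_fr_h=r_{\{f,h\}},\quad
Q_fe_h=r_{fh},\quad Q_fr_h=0.
\]
In particular, $\cT$ is determined by the Jacobi algebra $\cO$ and by $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the hats on the values of $\la{.}{.}$. By \eqref{eq:AB}, $\la{e_f}{e}=-Ef$. Then \eqref{eq:A}
gives
\[
\la{e_f}{e_g}=2g\la{e_f}{e}-\la{\hat ge_f}{e}=-2gEf+E(fg)-\omega(g,f)=\{f,g\}.
\]
By \eqref{eq:B}, $d_{r_f,y}$ commutes with $\cJ$, and $[d_{e_f,e_g},\hat a]$ corresponds to
\[
\{af,g\}+g\,\omega(a,f)-\{f,ag\}+f\omega(a,g)=-2X_{fg}a=X_{fg}a.
\]

For (ii), note that $d\in\cD$ is determined by its action on $\cJ$ and by $de$, because $dr\in r_\cO$
and $\la{dr}{e}=-\la{r}{de}$. By Lemma \ref{le:cubic},
$d_{e_f,e}e=d_{e,e}e_f=e_{Ef}+r_{\beta f}$, and hence $d_{e_f,e}=P_f$. Likewise
$d_{r_f,e}e=P_1r_f=r_{Ef}$, so $d_{r_f,e}=Q_{Ef}$. By \eqref{eq:D}, $d_{r_f,r}e=d_{e,r}r_f=0$, so
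$d_{r_f,r}=0$. The three formulas now follow from \eqref{eq:C}, since
$[\hat a,\hat b]=-Q_{\omega(a,b)}$.

Finally, the invariance of $\la{e_g}{e_h}$ under $P_f$ reads, with $k=Ef$,
\[
X_f\{g,h\}=\{\{f,g\}-gk,h\}+\{g,\{f,h\}-hk\}+h\,\omega(g,k)-g\,\omega(h,k).
\]
The left side is $\{f,\{g,h\}\}+k\{g,h\}$, and
$\{gk,h\}+\{g,hk\}=2k\{g,h\}+h\,\omega(g,k)-g\,\omega(h,k)$. So this is the Jacobi identity.
\end{proof}

The \emph{Poissonization} of a Jacobi algebra $\cO$ is $\cO[s,s^{-1}]$ with the biderivation
\[
\{s^if,s^jg\}=s^{i+j-2}\bigl(\omega(f,g)+\tfrac i2fEg-\tfrac j2gEf\bigr).
\]
It is a Poisson algebra, because its Jacobiator is a derivation in each argument and vanishes on
$s^2\cO$. Adjoin an odd variable $\xi$ with $\{\xi,\xi\}=1$. Then $s^2\cO\oplus\xi s\cO$ is a Lie
superalgebra, which we write as $\frk(\cO)=\cO\oplus\xi\cO$, with
\[
[f,g]=\{f,g\},\qquad [f,\xi g]=\xi(X_fg+gEf),\qquad [\xi f,\xi g]=fg.
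\]
Its center is $Z=\{f\in\cO: Ef=0,\ X_f=0\}$.

\begin{theorem}\label{th:TO}
Let $\cO$ be a Jacobi algebra and $\beta\in\{0,1\}$, with $E=0$ if $\beta=1$. There is a $J$-ternary
algebra $\cT(\cO,\beta)$ given by the formulas of Lemma \ref{le:normal}. It is simple if and only if
$\cO$ is transitive. Moreover, $\Lss(\cT(\cO,\beta))$ is an extension of $\frk(\cO)/Z$ by a nonzero
abelian ideal, and it is a Lie superalgebra if and only if $\beta=0$.
\end{theorem}

\begin{proof}
Let $\cB=\FF[p,q]/(p^3,q^3)=\bigoplus_{i=0}^4\cB_i$, graded by degree, with the Poisson bracket such
that $\{p,q\}=1$. For $b\in\cB_i$, $c\in\cB_j$ define on $\cB\otimes\cO$
\begin{multline*}
[b\otimes f,c\otimes g]=(1-\beta p^2q^2)\{b,c\}\otimes fg\\
+bc\otimes\bigl(\omega(f,g)+(1+i)fEg-(1+j)gEf\bigr).
\end{multline*}
This is a Lie bracket. For $\beta=0$ it is the bracket of the Lie subalgebra
$\bigoplus_i\cB_i\otimes s^{2-i}\cO$ of the Poisson algebra $\cB\otimes\cO[s,s^{-1}]$. For $E=0$ it is
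the bracket of a tensor product of Poisson algebras, as any skew-symmetric biderivation in two
variables is Poisson.

Take $V=\cB_1$ with $(p\mid q)=1$. Under $\mathbf{SL}(V)$, the modules $\cB_0$ and $\cB_4$ are trivial,
$\cB_2\cong\frsl(V)$ by $uv\mapsto\gamma_{u,v}$, and $V\cong\cB_3$ by $v\mapsto v'=\{p^2q^2,v\}$. Note
that $p'=p^2q$. The subalgebra $\cB_2\otimes1$ makes this an inner short $\mathbf{SL}_2$-structure, so
$(\cB_1\oplus\cB_3)\otimes\cO=V\otimes\cT$ for a $J$-ternary algebra $\cT$.

Write $v\otimes f$ as $v\otimes\tilde e_f$ and $-v'\otimes f$ as $v\otimes r_f$, and let $\hat a$ be the
operator on $\cT$ induced by $\cB_2\otimes a$. From
\[
[p^2\otimes a,q\otimes f]=2p\otimes af+p'\otimes\bigl(\omega(a,f)+fEa\bigr)
\]
we get $\hat a\tilde e_f=\tilde e_{af}+r_{\omega(a,f)+fEa}$, and clearly $\hat ar_f=r_{af}$. With
$e=\tilde e_1$ we have $e_f=\tilde e_f+r_{Ef}$, and the first two equations in \eqref{eq:normal} hold.
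The other two follow from $[-p'\otimes f,p\otimes g]=p^2\otimes fg$ and
$[p'\otimes f,p'\otimes g]=0$. The subspace $r_\cO$ is $\cD$-invariant by degrees. The element
$[p\otimes1,q\otimes1]=(1-\beta p^2q^2)\otimes1$ acts as $\id\otimes E$ on $\cB_2\otimes\cO$, and it
sends $v\otimes1$ to $-\beta v'\otimes1$. So Lemma \ref{le:normal} applies, with the given $\omega$,
$E$ and $\beta$.

The form $\la{.}{.}$ is nondegenerate and $\cD$ acts on $\cO$ through the $X_f$. So the claim about
simplicity follows from Proposition \ref{pr:simple}. The operator $P_f+Q_g$ acts on $\cT/r_\cO$ as $f$
acts on $\xi\cO$. Hence $P_f+Q_g\mapsto f+Z$, $e_f+r_g\mapsto\xi f$ is a homomorphism of $\Lss(\cT)$
onto $\frk(\cO)/Z$. Its kernel $(\cD\cap Q_\cO)\oplus r_\cO$ is abelian. Finally,
$d_{r_f,r_f}r_f=0$ and $d_{e_f,e_f}e_f=r_{\beta f^3}$, and Lemma \ref{le:cubic} gives the last claim.
\end{proof}

The algebras $\cT(\FF,\beta)$ are the two planes in the third item of Example \ref{ex:sts}.

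\section{\texorpdfstring{$J$}{J}-ternary algebras with simple Jordan algebra}\label{se:simpleJ}

In this section $\cT$ is simple and $\cJ$ is simple and different from $\FF\,\id$. As $\cJ$ is special,
there are two possibilities \cite{JacobsonJordan}. Either $\cJ=\cH(\cA,*)$ has degree at least $3$, with
$(\cA,*)$ simple, and then the action of $\cJ$ on $\cT$ extends to $\cA$. Or $\cJ=\FF\,\id\oplus W$ is
the Jordan algebra of a nondegenerate quadratic form, $\dim W\geq2$, and then $\cT$ is a module for the
Clifford algebra of $W$.

\begin{lemma}\label{le:unique}
The triple product of $\cT$ is determined by $\la{.}{.}$.
\end{lemma}

\begin{proof}
Let $d$ and $d'$ correspond to two products with the same $\la{.}{.}$, and put
$\tau(x,y,z)=(d_{x,y}-d'_{x,y})z$. By \eqref{eq:D} $\tau$ is symmetric, and by \eqref{eq:B}
$\tau(x,y,az)=a\tau(x,y,z)$ for $a\in\cJ$. So $ab\,\tau(x,y,z)=\tau(ax,by,z)=ba\,\tau(x,y,z)$. If
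$\tau\neq0$, then $\cJ$ acts faithfully, by commuting operators, on the span of its values. This is
impossible, as $\cJ$ is not associative.
\end{proof}

\subsection{Jordan algebras of symmetric elements}

In degree at least $3$, the next result goes back to Hein \cite{Hein81}.

\begin{proposition}\label{pr:hermitian}
If $\cJ=\cH(\cA,*)$ with $(\cA,*)$ simple, and the action of $\cJ$ extends to $\cA$, then $\cT$ is
prototypical.
\end{proposition}

\begin{proof}
By \eqref{eq:A}, $\la{lx}{y}+\la{x}{ly}=l\la xy+\la xy l^*$ for $l\in\cJ$, and hence for all $l$ in the
Lie subalgebra of $\cA$ generated by $\cJ$. This subalgebra contains $[\cA,\cA]$.

If $*$ is of the first kind, then $\cA=\End(X)\cong X\otimes X$ is the sum of the nonisomorphic
irreducible $\frsl(X)$-modules $S^2X$ and $\Lambda^2X$, and $\cJ$ is one of them. If $*$ is of the second
kind, then $\cA=\End(X_1)\oplus\End(X_2)$, and $\cJ\cong X_1\otimes X_2$ is irreducible under
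$\frsl(X_1)\oplus\frsl(X_2)$ and is not a quotient of $X_i\otimes X_i$. Decomposing $\cT$ into
irreducible $\cA$-modules, we conclude in both cases that $\la xy=-h(x,y)-h(x,y)^*$ for a sesquilinear
form $h$. As $\la{.}{.}$ is skew-symmetric, we may replace $h(x,y)$ by
$\frac12\bigl(h(x,y)-h(y,x)^*\bigr)$, which is skew-hermitian. It is nondegenerate because $\la{.}{.}$
is. Now apply Lemma \ref{le:unique}.
\end{proof}

This also covers $\dim W=2$ and $\dim W=3$, where $\cJ$ is the space of symmetric elements of the
Clifford algebra $\Mat_2(\FF)$ or $\Mat_2(\FF)\oplus\Mat_2(\FF)$.

\subsection{Jordan algebras of quadratic forms}\label{ss:spin}

Let $\cJ=\FF\,\id\oplus W$ and $N=\dim W+3\geq7$. We will test the Jacobi identity of $\cL(\cT)$ on
weight vectors. A single spin module was treated in this spirit in \cite{Eld07}.

Choose bases $\{f_1,f_2,f_3\}$ of $\frsl(V)$ and $\{a_j\}$ of $W$, each consisting of anticommuting
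elements of square $\id$. The $N-1$ operators $f_2\otimes\id$, $f_3\otimes\id$, $f_1\otimes a_j$ on
$\Sigma=V\otimes\cT$ anticommute and have square $\id$. These operators and the products of two
distinct ones span
\[
\frs=(\frsl(V)\otimes\cJ)\oplus[\cJ,\cJ].
\]
Hence $\frs\cong\frso_N$, and $\Sigma$ is a direct sum of spin or half-spin modules. Every derivation
of $\cJ$ is induced by a unique element of $[\cJ,\cJ]$. Therefore
$\cL(\cT)=\frs\oplus\frc\oplus\Sigma$, where $\frc$ is the centralizer of $\cJ$ in $\cD$, and
$[\frs,\frc]=0$.

Let $\ell=\lfloor N/2\rfloor$. The weights of $\Sigma$ are of the form
$\frac12(\pm\varepsilon_1\pm\dots\pm\varepsilon_\ell)$, and we may assume that
$\lambda=\frac12\sum\varepsilon_i$ is one of them. A sum of two weights has coordinates $0,\pm1$, so no
information is lost modulo $3$. Such a sum is a weight of $\frs$ exactly when its number of nonzero
coordinates lies in $M$, where $M=\{0,1,2\}$ for odd $N$ and $M=\{0,2\}$ for even $N$. Let $h$ be the
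element of the Cartan subalgebra with $\varepsilon_i(h)=\frac12$ for all $i$.

Let $S,S'$ be irreducible summands of $\Sigma$. An invariant map $S\otimes S'\to\frs$ is zero unless
$S'\cong S^*$, by the weights. If $S'\cong S^*$ and, say, $\lambda$ is a weight of $S$, then
$S\otimes S'$ is generated by the product of a highest and a lowest weight vector. Its image commutes
with the root vectors for all $\varepsilon_i-\varepsilon_j$, so it is a multiple of $h$. Thus the map is
unique up to a scalar. It follows that there is an invariant bilinear form $\kappa$ on $\Sigma$ such
that the $\frs$-component of the bracket satisfies
\begin{equation}\label{eq:kappa}
\bigl([u,v]_{\frs},A\bigr)=\kappa(Au,v)\qquad(u,v\in\Sigma,\ A\in\frs).
\end{equation}
Here $(.,.)$ is the invariant form of $\frs$ for which the $\varepsilon_i$ are orthonormal. The form
$\kappa$ is symmetric because the bracket is skew-symmetric, and it is nondegenerate because
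$\la{.}{.}$ is.

\begin{lemma}\label{le:weights}
Let $u,v\in\Sigma_\lambda$, $u'\in\Sigma_{-\lambda}$ and $g=[u,u']$. Let $1\leq k\leq\ell$, with $k$
even if $N$ is even, and assume $\ell-k\notin M$. Then
\[
[g,v]=\begin{cases}\frac k2\kappa(u,u')v&\text{if }k\notin M,\\[2pt]
\frac k2\bigl(\kappa(u,u')v+\kappa(v,u')u\bigr)&\text{if }k\in M.\end{cases}
\]
\end{lemma}

\begin{proof}
By \eqref{eq:kappa}, $g\in\kappa(u,u')h+\frc$. Let $\mu$ be a weight with $k$ minus signs, and let $y$
be a product of negative root vectors that maps $\Sigma_\lambda$ bijectively onto $\Sigma_\mu$. As
$\ell-k\notin M$, we have $[u,yv]=0$, so
\[
y\bigl([g,v]-\tfrac k2\kappa(u,u')v\bigr)=[g,yv]=[u,[u',yv]].
\]
If $k\notin M$, then $[u',yv]=0$. If $k\in M$, take for $y$ a single root vector. As $yu'=0$, we get
$[u',yv]=[y,[u',v]]=-\frac k2\kappa(v,u')y$, and $[u,[u',yv]]=\frac k2\kappa(v,u')yu$.
\end{proof}

\begin{proposition}\label{pr:spin}
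Either $N=8$ and $\cT$ is prototypical, or $(N,\dim\cT)$ is one of
\[
(7,4),\quad(9,8),\quad(10,16),\quad(12,32),\quad(16,64).
\]
In these five cases $\cT$ is determined by $N$ up to isomorphism.
\end{proposition}

\begin{proof}
Take $v=u$ and $\kappa(u,u')=1$ in Lemma \ref{le:weights}. For odd $N$ and $\ell\geq5$, the values
$k=1,2$ give $[g,u]=u=2u$. For even $N$ and $\ell=7$ or $\ell\geq9$, the values $k=2,6$ give
$[g,u]=2u=3u$. Both are absurd, so $N\in\{7,8,9,10,12,16\}$.

For $N=8,12,16$, only one half-spin module occurs in $\Sigma$. Otherwise there is a weight vector $w$
with one minus sign, and a root vector $y$ such that $yw\neq0$ has three minus signs. Both $w$ and $yw$
commute with $u$ and $u'$, and we get $0=[g,yw]=-yw$. For $N=8$ this means that the Clifford algebra of
$W$ acts through one of its two simple components $\Mat_4(\FF)$. In it, $\cJ$ is the space of symmetric
elements of a symplectic involution, and Proposition \ref{pr:hermitian} applies.

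For $N=10,16$, the values $k=2,4$ give $\kappa(u,u')v=\kappa(v,u')u$. So
$\dim\Sigma_{\pm\lambda}=1$, and $\dim\Sigma$ is $32$ or $128$ respectively.

For $N=7,9,12$ write $\Sigma=S\otimes U$, with $S$ irreducible. The invariant form $(.,.)$ of $S$ is
symmetric for $N=7,9$ and skew-symmetric for $N=12$. We have $\kappa=(.,.)\otimes\kappa_U$, and the
$\frc$-component of $[s\otimes u,s'\otimes u']$ has the form $(s,s')c(u,u')$. Choose weight vectors
$s_\mu\in S$ with $(s_\lambda,s_{-\lambda})=1$.

If $N=7,9$, then $\kappa_U$ is symmetric and $c$ is skew-symmetric. For $\kappa_U(u,u)=1$ we get
$[s_\lambda\otimes u,s_{-\lambda}\otimes u]=h$. Let $\mu$ have one minus sign, and let $v\in U$. The
brackets $[s_{\pm\lambda}\otimes u,s_\mu\otimes v]$ have nonzero weight, so they lie in $\frs$. By the
Jacobi identity, $\frac{\ell-2}4s_\mu\otimes v=[h,s_\mu\otimes v]$ lies in $S\otimes u$. Hence
$\dim U=1$.

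If $N=12$, then $\kappa_U$ is skew-symmetric, $c$ is symmetric and $\lambda(h)=0$. For $k=2$ the lemma
gives $c(u,u')v=\kappa_U(u,u')v+\kappa_U(v,u')u$. The symmetry of $c$ yields
$2\kappa_U(u,u')v\in\FF u+\FF u'$, so $\dim U=2$.

In the five cases we have determined the $\cJ$-module $\cT$, up to the automorphism $-\id$ of $W$, which
interchanges the two irreducible Clifford modules when $\dim W$ is odd. Any two nondegenerate invariant
symmetric forms on $\Sigma$ are congruent under an automorphism of the $\frs$-module $\Sigma$, and such
automorphisms come from automorphisms of the $\cJ$-module $\cT$. Since $\kappa$ determines $\la{.}{.}$
by \eqref{eq:kappa} and \eqref{eq:bracket}, Lemma \ref{le:unique} ends the proof.
\end{proof}

\begin{theorem}\label{th:simpleJ}
A simple $J$-ternary algebra whose Jordan algebra is simple and different from $\FF\,\id$ is
prototypical, or isomorphic to $\TBr$, or isomorphic to one of the four algebras $\cC_1\otimes\cC_2$ of
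Example \ref{ex:tensor}. These four algebras are simple and, up to isomorphism, do not depend on $s$.
\end{theorem}

\begin{proof}
The value $N=7$ is attained by $\TBr$. The quotient of $\cC_1\otimes\cC_2$ by the radical of
$\la{.}{.}$ is simple by Proposition \ref{pr:simple}, and it has $N=8+\dim\cC_2\in\{9,10,12,16\}$. By
Proposition \ref{pr:spin} its dimension is $8\dim\cC_2$, so the radical is zero. The theorem follows
from Propositions \ref{pr:hermitian} and \ref{pr:spin}.
\end{proof}

\section{\texorpdfstring{$J$}{J}-ternary algebras with local Jordan algebra}\label{se:local}

In this section we deal with the third case of Proposition \ref{pr:three}. We first need a fact about
commutative algebras, which will be used again in Section \ref{se:null}.

\subsection{Commutative algebras with one derivation}

Let $\cO((1))$ be the algebra of formal series $\sum_{i\geq0}c_it^{(i)}$. The \emph{order} of a series is
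the least $i$ with $c_i\neq0$. The following result is known in the theory of Zassenhaus algebras (cf.\
\cite{Ree}). We include a proof in the form that we need.

\begin{lemma}\label{le:ree}
Let $\cO\neq\FF$ be a unital commutative associative algebra with a derivation $E$ that leaves no nonzero
proper ideal invariant. Then $(\cO,uE)\cong(\cO(1;n),\partial)$ for some $n\geq1$ and some invertible
$u\in\cO$. Consequently, $\cO$ with the product $g(hEf-fEh)$ is isomorphic to $\cF_n$, and $E\cO$ with
the product $E(fgh)$ is isomorphic to $\cN_n$.
\end{lemma}

\begin{proof}
Take a homomorphism $\epsilon\colon\cO\to\FF$. The map $f\mapsto\sum\epsilon(E^kf)t^{(k)}$ embeds $\cO$
in $\cO((1))$ and turns $E$ into $\partial$. Let $m=\dim\cO$. The forms $\epsilon E^k$, $k<m$, are a
basis of the dual of $\cO$, so the orders of the nonzero elements of $\cO$ are $0,\dots,m-1$. Hence
$\binom mi=0$ in $\FF$ for $0<i<m$, and $m=3^n$.

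A series $z$ of positive order has divided powers $z^{(k)}$, with
$\partial z^{(k)}=z^{(k-1)}\partial z$. If $z$ has order $3^j$, then $z^{(3^i)}$ has order $3^{i+j}$.
Let $\cO_i$ be the space of those $z\in\cO$ of positive order such that $z^{(k)}\in\cO$ for all
$k<3^i$. On $\cO_i$, the map $z\mapsto z^{(3^i)}+\cO$ is additive and semilinear, and it takes values
in the one-dimensional space $\partial^{-1}(\cO)/\cO$. Its kernel is $\cO_{i+1}$.

We claim that, for $1\leq i\leq n$, $\cO_i$ has elements of orders $1,3,\dots,3^{n-i}$. This is clear
for $i=1$. If it holds for $i$, the element $z$ of order $3^{n-i}$ is not in the kernel, since
$z^{(3^i)}$ has order $m$. Subtracting multiples of $z$ from the others, we get the claim for $i+1$. So
$\cO_n$ has an element $y$ of order $1$. The $y^{(k)}$, $k<m$, are a basis of $\cO$, and
$u=(\partial y)^{-1}$ does the job.

Finally, write $u=v^2$. As $v^3\in\FF$, multiplication by $v$ carries each of the two triple products
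on $\cO$ formed with $uE$ to the one formed with $E$. It maps $uE\cO$ onto $E\cO$.
\end{proof}

\subsection{The structure of \texorpdfstring{$\cT$}{T}}

Let $\cT$ be simple, and let $a\mapsto\hat a$ be an isomorphism onto $\cJ$ from a local commutative
associative algebra $\cO$ with maximal ideal $\frm\neq0$. We regard $\la{.}{.}$ as $\cO$-valued. The
operators $\hat a$ need not commute. Let $b(x,y)\in\Der(\cO)$ be the derivation induced by $d_{x,y}$,
and write $b_a(x,y)$ for its value at $a$.

Any $\cO$-module with a compatible action of $\cD$ is free. Indeed, the coefficients of the relations
among a minimal set of generators generate a $\cD$-invariant ideal contained in $\frm$, and this ideal
is zero by Proposition \ref{pr:simple}.

\begin{lemma}\label{le:R}
There is a subspace $\cR$ of $\cT$, invariant under $\cJ$ and $\cD$, such that
\[
[\cJ,\cJ]\cT\subseteq\cR,\qquad[\cJ,\cJ]\cR=0,\qquad\la{\cR}{\cR}=0,\qquad b(\cR,\cT)=0,
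\]
and $\cT/\cR$ is a free $\cO$-module of rank one.
\end{lemma}

\begin{proof}
Suppose first that $[\cJ,\cJ]\neq0$. By \eqref{eq:double}, $c=[\hat a,\hat a']$ commutes with $\cJ$. So
does $[\hat a\cdot\hat a',\hat a']=c\hat a'$, and commuting it with $\hat a$ gives $c^2=0$. Therefore
$\cR=[\cJ,\cJ]\cT$ is a proper invariant subspace, and $\cT/\cR$ is a nonzero free $\cO$-module.

For $c\in[\cJ,\cJ]\subseteq\cD$, the form $q(x,y)=\la{cx}{y}$ is symmetric, since $c$ acts trivially on
$\cJ$. Modulo $\cR$, \eqref{eq:D} gives $d_{cx,y}z\equiv q(x,y)z-q(x,z)y$. Reducing
$c(d_{x,x}z)=2d_{cx,x}z+d_{x,x}cz$ modulo $\cR$, we obtain
\begin{equation}\label{eq:q}
q(x,x)z\equiv q(x,z)x.
\end{equation}
Use this for the elements $x$ whose class is part of a basis of $\cT/\cR$. They span $\cT$. We get
$q(\cT,\cR)=0$, whence $\la{\cR}{\cR}=0$ and $c\cR=0$. We also get $q(x,\hat az)=aq(x,z)$, whence
$b_a(cx,y)=q(\hat ax,y)-q(x,\hat ay)=0$. If $\cT/\cR$ had rank at least $2$, then \eqref{eq:q} would
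force $q=0$, and so $c=0$ for all $c$.

Suppose now that $[\cJ,\cJ]=0$, so that $\cT$ is an $\cO$-module. By \eqref{eq:A} and \eqref{eq:B},
$b(ax,y)+b(x,ay)=2ab(x,y)$, and by \eqref{eq:C} the two terms on the left are equal. So $b$ is
$\cO$-bilinear. Using \eqref{eq:D} and \eqref{eq:AB},
\begin{equation}\label{eq:dax}
\begin{split}
d_{ax,x}z&=d_{z,x}(ax)+\la{ax}{x}z+\la xz ax+\la{z}{ax}x\\
&=a\,d_{x,x}z-b_a(x,z)x-b_a(x,x)z.
\end{split}
\end{equation}
We have $[a\,b(x,x),b(z,z)]=a[b(x,x),b(z,z)]-b_a(z,z)b(x,x)$. So the invariance of $b(z,z)$ under
$d_{ax,x}$ and $d_{x,x}$ gives
\[
-b_a(z,z)b(x,x)=b_a(x,z)b(x,z)+b_a(x,x)b(z,z).
\]
Evaluating at $a$, we get $b_a(x,x)b_a(z,z)=b_a(x,z)^2$. Thus, modulo $\frm$, the $b_a$ form a vector
space of symmetric forms of rank at most one, and so they are all multiples of one such form. Hence the
elements
\[
b_a(x,y)b_{a'}(z,w)-b_a(z,y)b_{a'}(x,w)
\]
lie in $\frm$. They generate a $\cD$-invariant ideal, so they are zero.

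As $\frm$ is not $\cD$-invariant, some $b_a(e,e)$ is invertible. Then $\cT=\cO e\oplus\cR$ with
$\cR=\{z:b_a(e,z)=0\}$. By the above, $\cR$ is the radical of $b$, so it is $\cD$-invariant. The form
$\la{.}{.}$ is $\cO$-bilinear on $\cR$ by \eqref{eq:AB}, and $d_{ae,e}$ acts on $\cR$ as
$a\,d_{e,e}-b_a(e,e)$ by \eqref{eq:dax}. The invariance of $\la{.}{.}$ under $d_{ae,e}$ and $d_{e,e}$
now gives $2b_a(e,e)\la{\cR}{\cR}=0$.
\end{proof}

\begin{theorem}\label{th:local}
A simple $J$-ternary algebra whose Jordan algebra is neither zero nor simple is isomorphic to $\cF_n$
for some $n\geq1$, or to $\cT(\cO,\beta)$ for a transitive Jacobi algebra $\cO\neq\FF$.
\end{theorem}

\begin{proof}
Take $\cR$ as in Lemma \ref{le:R} and an element $e$ whose class generates $\cT/\cR$. Put
$e_f=\hat fe$ and $E=b(e,e)$.

Assume $\cR\neq0$. For $z\in\cR$ we have $\la{\hat az}{y}=\la{z}{\hat ay}=a\la zy$. Hence
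$z\mapsto\la ze$ is an injective $\cO$-linear map from $\cR$ onto $\la{\cR}{\cT}$. This is a nonzero
$\cD$-invariant ideal, so it is $\cO$. Thus $\cR=r_\cO$, where $\la re=1$. Define $\omega$ by
$[\hat a,\hat f]e=2r_{\omega(a,f)}$. It is a skew-symmetric biderivation, since $[\cJ,\cJ]$ commutes
with $\cJ$, and \eqref{eq:normal} holds. By Lemma \ref{le:normal}(i), $\cD$ acts on $\cO$ through the
$X_f$.

Write $d_{e,e}e=e_\alpha+r_\beta$. By Lemma \ref{le:cubic}, $\cD$ kills this element. So the ideal
$\alpha\cO$ is $\cD$-invariant, and $\alpha$ is zero or invertible. Suppose that it is invertible.
Applying $[\hat a,\hat f]\in\cD$ to $e_\alpha+r_\beta$ gives $\omega=0$. Then
$0=[d_{e,e},d_{e,e}]=2d_{e_\alpha+r_\beta,e}$ gives $\alpha E=0$. So $\cD$ kills $\cO$, a contradiction.
Hence $\alpha=0$, Lemma \ref{le:normal}(ii) applies, and $\cO$ is a transitive Jacobi algebra.

It remains to normalize $\beta$. From $P_fr_\beta=0$ we get $\{f,\beta\}=0$ for all $f$. Hence
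$X_\beta=0$ and $X_f\beta=\beta Ef$, so $\beta$ is zero or invertible. If it is invertible, replace $e$
by $e_u$, where $u^2=\beta$. The new derivation $E$ is $X_\beta=0$. The new $\beta$ is then killed by all
$X_f$, so it is a scalar. Replacing $e$ by $\mu e$, $\mu\in\FF^\times$, multiplies it by $\mu^4$, so we
may take $\beta\in\{0,1\}$. Thus $\cT\cong\cT(\cO,\beta)$.

If $\cR=0$, the computations above and in Lemma \ref{le:normal} hold with $\omega=0$ and all terms
$r_f$ deleted. They give $d_{e,e}e=0$, $\la{e_f}{e_g}=fEg-gEf$ and $d_{e_f,e_g}e_h=e_{E(fgh)}$. By
\eqref{eq:product}, $\cT$ is $\cO$ with the product $g(hEf-fEh)$. As $\cD$ acts on $\cO$ through
$\cO E$, Lemma \ref{le:ree} gives $\cT\cong\cF_n$.
\end{proof}

\begin{remark}
The subspace $\cR$ constructed in Lemma \ref{le:R} is canonical, so the only choice made above is that
of $e$. By \eqref{eq:normal} and Lemma \ref{le:normal}(i), replacing $e$ by $e_u+r_v$, with $u$
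invertible, replaces the bracket by $u^{-2}\{u^2f,u^2g\}$. Hence the simple algebras $\cT(\cO,0)$ are
parametrized by the transitive Jacobi algebras up to isomorphism and such conformal changes.
\end{remark}

\section{Null \texorpdfstring{$J$}{J}-ternary algebras}\label{se:null}

In this section $\cT$ is simple and null. So $xyz$ is symmetric, $\cD$ is spanned by the derivations
$L(x,y)$, and $\cT$ is a nontrivial irreducible $\cD$-module. By Lemma \ref{le:cubic}, $xxx=0$ for all
$x$. We will define an alternating map $\Omega$ in five variables, prove that it vanishes, and deduce
that $\cT\cong\cN_n$.

\subsection{Two invariant operations}

Expanding both terms of the trivial relation
$[L(u_1,u_2),L(u_3,u_4)]+[L(u_3,u_4),L(u_1,u_2)]=0$, we get
\begin{equation}\label{eq:four}
L(u_1,u_2u_3u_4)+L(u_2,u_1u_3u_4)+L(u_3,u_1u_2u_4)+L(u_4,u_1u_2u_3)=0.
\end{equation}
For $u_1,\dots,u_5\in\cT$ and $\{i,j,k,l,m\}=\{1,\dots,5\}$, put $m_{ij}=u_iu_j(u_ku_lu_m)$. Then
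\eqref{eq:four} says that
\begin{equation}\label{eq:star}
\sum_{j\neq i}m_{ij}=0\qquad\text{for each }i.
\end{equation}
Let $S_1=m_{12}+m_{34}$, $S_2=m_{13}+m_{24}$ and $S_3=m_{14}+m_{23}$. Adding \eqref{eq:star} for
$i\leq4$ and subtracting it for $i=5$ gives $S_1+S_2+S_3=0$. So we may define
\[
\Omega(u_1,\dots,u_5)=S_1-S_2=S_2-S_3=S_3-S_1.
\]
For $x,u,v\in\cT$ define also
\[
[u,v]_x=x(xxu)v-xu(xxv).
\]

\begin{lemma}\label{le:operations}
The map $\Omega$ is alternating and $\cD$-invariant. For each fixed $x$, the bracket $[.,.]_x$ is
$\cD$-invariant.
\end{lemma}

\begin{proof}
The invariance of $\Omega$ is clear. A transposition of $u_1,\dots,u_4$ interchanges two of the $S_i$,
so it changes the sign of $\Omega$. If $u_4=u_5$, then \eqref{eq:star} gives $m_{34}=m_{13}+m_{23}$ and
$m_{24}=m_{12}+m_{23}$, so $\Omega=0$.

For $d\in\cD$ and $y=dx$, the element $d[u,v]_x-[du,v]_x-[u,dv]_x$ equals
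\[
\bigl(vy(xxu)+2vx(xyu)\bigr)-\bigl(uy(xxv)+2ux(xyv)\bigr).
\]
By \eqref{eq:star} for $x,x,y,u,v$, each of the two parentheses equals $-uv(xxy)$.
\end{proof}

Once $x$ is fixed, we will write
\[
\delta=L(x,x),\qquad R_u=L(x,u),\qquad u\circ v=xuv,\qquad
[u,v]=[u,v]_x=\delta u\circ v-u\circ\delta v.
\]
Thus $\delta x=0$, $\delta$ is a derivation of $\circ$, and $[u,x]=\delta^2u$. For $d\in\cD$ we have
$[d,\delta]=2R_{dx}=-R_{dx}$. So $d$ commutes with $\delta$ if $dx=0$. Taking $d=L(u,v)$, we get
\begin{equation}\label{eq:circ}
R_{u\circ v}=[\delta,L(u,v)],\quad\text{that is,}\quad
y\circ(u\circ v)=(\delta u)vy+u(\delta v)y.
\end{equation}

\subsection{The case of zero brackets}

The next proof uses two standard tools: Kostrikin's sandwiches \cite{Kostrikin}, and the minimal inner
ideals of Jordan theory.

\begin{proposition}\label{pr:zero}
If $[.,.]_x=0$ for all $x$, then $\dim\cT=2$.
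\end{proposition}

\begin{proof}
Consider the subalgebra $\frg=(V\otimes\cT)\oplus\cD$ of $\cL(\cT)$. Given a symplectic basis $\{v,v'\}$
of $V$, grade $\frg$ by giving degrees $1,0,-1$ to $v\otimes\cT$, $\cD$, $v'\otimes\cT$. Let
$X=\ad(v\otimes x)$. By degrees, $\id+X+\frac12X^2$ is an automorphism as soon as
$[Xa,X^2b]+[X^2a,Xb]=0$ for all $a=v'\otimes y$ and $b=v'\otimes z$. This expression is
$v\otimes[y,z]_x=0$. Scaling $x$, we see that a subspace invariant under all automorphisms is invariant
under all such $X$, and so it is an ideal.

Suppose that $L(z,z)=0$ with $z\neq0$. Then $c=v\otimes z$ satisfies $(\ad\,c)^2=0$. Any element $c$
with this property satisfies $(\ad\,c)(\ad\,a)(\ad\,c)=0$ for all $a$, so the set of these elements is
closed under brackets. By Jacobson's version of Engel's theorem \cite[Chapter II]{JacobsonLie}, they
span a nilpotent subalgebra. It is an ideal containing $v\otimes z$, so it is $\frg$. This contradicts
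$\cD\cT=\cT$.

Now choose $x\neq0$ such that $\delta$ has minimal rank. We have $\delta^2=[.,x]=0$, and computing
$(\ad\,\delta)^2L(u,u)$ in two ways gives
\begin{equation}\label{eq:fundamental}
L(\delta u,\delta u)=-\delta L(u,u)\delta.
\end{equation}
So each nonzero $z\in\delta\cT$ induces a map $L(z,z)\colon\cT/\ker\delta\to\delta\cT$, which is
bijective by minimality. Its determinant is a homogeneous polynomial in $z$ with no nontrivial zero.
Hence $\dim\delta\cT=1$. Replacing $x$ by $z$, we may assume that $\delta\cT=\FF x$.

Take $t$ with $\delta t=x$. For $u,u'\in\ker\delta$ we have $u\circ u'=\delta(tuu')$ and
$2t\circ u=\delta(ttu)$. Therefore
\begin{equation}\label{eq:Dx}
\cD x\subseteq\FF x+\FF\,xtt.
\end{equation}
Let $y=xtt$, so that $\delta y=2x$. The identity \eqref{eq:fundamental} is valid for any $x$, and with
the roles changed it gives $L(y,y)=-L(t,t)\delta L(t,t)$. Hence $L(y,y)\cT=\FF y$. Moreover $yyx\neq0$,
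since $\delta(y\circ y)=4\delta y$. So \eqref{eq:Dx} applies to $y$, with a multiple of $x$ in place of
$t$, and gives $\cD y\subseteq\FF y+\FF x$. By irreducibility, $\cT=\FF x\oplus\FF y$.
\end{proof}

\subsection{The vanishing of \texorpdfstring{$\Omega$}{Omega}}

In this subsection we fix $x$ with $[.,.]_x\neq0$. By Lemma \ref{le:operations} and irreducibility,
\begin{equation}\label{eq:generic}
\cT=[\cT,\cT]=\cT\circ\cT=\cD x,\qquad\text{and}\qquad[\cT,w]=0\ \text{implies}\ w=0.
\end{equation}

We work with multilinear maps of $u_1,\dots,u_4$, taking $u_5=x$. Let $\delta_i$ be the operation that
replaces $u_i$ by $\delta u_i$, and let $\sigma=\delta_1+\dots+\delta_4$. On the maps below, $\sigma$
amounts to applying $\delta$ to the value. Put $\pi=\Omega(u_1,\dots,u_4,x)$. For $d\in\cD$, define
\begin{align*}
\Theta_d(u,v)&=du\circ\delta v-\delta u\circ dv-(dx)u(\delta v)+(dx)(\delta u)v,\\
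Y(u_1,u_2,u_3)&=(\delta_1+\delta_3)L(u_3,u_1\circ u_2)-(\delta_1+\delta_2)L(u_2,u_1\circ u_3)\in\cD.
\end{align*}

\begin{lemma}\label{le:pi}
The derivation $Y(u_1,u_2,u_3)$ kills $x$, and
\begin{subequations}
\begin{gather}
\Theta_{L(u_1,u_2)}(u_3,u_4)=(\delta_1-\delta_2)\pi,\label{eq:Theta}\\
Y(u_1,u_2,u_3)u_4=-(\sigma+\delta_4)\pi,\label{eq:Y}\\
\delta_i^2\pi=\sigma^2\pi\qquad(1\leq i\leq4).\label{eq:squares}
\end{gather}
\end{subequations}
\end{lemma}

\begin{proof}
Write $\mu_i=m_{i5}$. For $\{i,j,k,l\}=\{1,2,3,4\}$, compute
$u_j\circ(u_i\circ(u_k\circ u_l))$ by applying \eqref{eq:circ} to the two outer products or to the two
inner ones. This gives
\[
\rho_{ij}:=(\delta_i+\delta_k+\delta_l)m_{ij}-(\delta_k+\delta_l)\mu_j=0.
\]
By \eqref{eq:star}, the coefficients of $\delta_1,\dots,\delta_4$ in $\rho_{31}+\rho_{32}-\rho_{34}$ are
\begin{align*}
m_{23}-\mu_2-m_{34}+\mu_4&=-\pi,& m_{13}-\mu_1-m_{34}+\mu_4&=\pi,\\
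m_{13}+m_{23}-m_{34}&=m_{34}-\mu_3,& m_{13}+m_{23}-\mu_1-\mu_2&=\mu_4-m_{34}.
\end{align*}
Hence $\delta_4(\mu_4-m_{34})-\delta_3(\mu_3-m_{34})=(\delta_1-\delta_2)\pi$, which is
\eqref{eq:Theta}. The permutation $(13)(24)$ turns it into
\[
(\delta_3-\delta_4)\pi=\delta_2(\mu_2-m_{12})-\delta_1(\mu_1-m_{12}).
\]
Subtracting $\rho_{34}$ from the definition of $Y$, we also have
\[
Y(u_1,u_2,u_3)u_4=\delta_1(\mu_4-m_{24})+\delta_2(\mu_4-m_{34}-m_{24}).
\]
Add these two equations. By \eqref{eq:star}, the coefficients of $\delta_1$ and $\delta_2$ on the right
both equal $-\pi$, and \eqref{eq:Y} follows.

The right side of \eqref{eq:Y} vanishes for $u_4=x$. So $Y(u_1,u_2,u_3)$ kills $x$ and commutes with
$\delta$, which means that $(\sigma-\delta_4)(\sigma+\delta_4)\pi=0$. As $\pi$ is alternating,
\eqref{eq:squares} follows.
\end{proof}

The next lemma is proved by a descent on the exponent, in the style of \cite{Kostrikin}.

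\begin{lemma}\label{le:descent}
\begin{enumerate}
\item[(i)] If $\delta w=0$ and $R_w\delta^m=0$ with $1\leq m\leq4$, then $w=0$.
\item[(ii)] If $k\in\cD$, $kx=0$ and $k\delta^2=0$, then $k=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on $m$. As $[v,w]=R_w\delta v$, the case $m=1$ is \eqref{eq:generic}. Let
$m\geq2$. To the monomial $a^ib^j\in\FF[a,b]$ attach the bilinear map
$(u,v)\mapsto w(\delta^iu)(\delta^jv)$, and let $I$ be the ideal of polynomials whose map is zero. The
operator $R_w$ commutes with $\delta$, and \eqref{eq:circ} gives
\[
u\circ R_wv=wu(\delta v),\qquad R_w(u\circ v)=w(\delta u)v+wu(\delta v).
\]
Hence $a^{m+1}$, $b^{m+1}$ and $(a+b)^{m+1}$ lie in $I$.

It is enough to prove that $a^mb^{m-1}\in I$. Indeed, this says that $w'=R_w\delta^{m-1}u$, which is
killed by $\delta$, satisfies $R_{w'}\delta^{m-1}=0$. By induction $w'=0$ for all $u$, and by induction
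again $w=0$.

Modulo $a^{m+1}$ and $b^{m+1}$, we have $b(a+b)^4\equiv a^3b^2$ for $m=3$, and
$(2a^2-ab)(a+b)^5\equiv a^4b^3$ for $m=4$. Let $m=2$, and write $u=dx$ with $d\in\cD$. Apply $d$ to
$xw(\delta^2z)=0$. Since $d(\delta^2z)=d[z,x]=\delta^2dz+[z,u]$, we get
\[
wu(\delta^2z)+dw\circ\delta^2z+R_w[z,u]=0.
\]
Put $z=\delta v$. The first term vanishes because $b^3\in I$. The second one then equals
$\Theta_d(w,\delta^2v)$, which is $\Theta_d(\delta^2w,v)=0$ by \eqref{eq:Theta} and \eqref{eq:squares}.
The third term corresponds to $(a+b)(b^2-ab)=b^3-a^2b$. Hence $a^2b\in I$.

(ii) Suppose that $k\delta^m=0$ with $m\in\{1,2\}$, and let $w=k\delta^{m-1}u$. As $k$ commutes with
$\delta$, we have $\delta w=0$, and the Leibniz rule gives
\[
0=k\delta^m(\delta^{m-1}u\circ\delta^mv)=w\circ\delta^{2m}v.
\]
By (i), $w=0$. So $k\delta^2=0$ implies $k\delta=0$, which implies $k=0$.
\end{proof}

\begin{proposition}\label{pr:Omega}
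In any simple null $J$-ternary algebra, $\Omega=0$.
\end{proposition}

\begin{proof}
This is trivial if $\dim\cT=2$. By Proposition \ref{pr:zero}, we may then fix $x$ as above. Let
$\cT=\cT_0\oplus\cT_1$ be the Fitting decomposition, with $\delta$ nilpotent on $\cT_0$ and bijective
on $\cT_1$. By \eqref{eq:squares}, $\pi$ lies in $\cT_1$ if some argument does, and it vanishes if one
argument lies in $\cT_0$ and another in $\cT_1$.

We will use twice the following remark. Suppose that $Y(u_1,u_2,u_3)u_4=0$ for all arguments in some
$\delta$-invariant subspace. By \eqref{eq:Y}, $(\sigma+\delta_i)\pi=0$ there for all $i$. Adding these
equations gives $5\sigma\pi=0$, so $\delta_i\pi=0$ there for all $i$.

\smallskip

\emph{Step 1: $\delta_i\pi$ always lies in $\cT_1$, and it vanishes if some argument lies in $\cT_0$.}
By \eqref{eq:Y} and \eqref{eq:squares}, $Y(u_1,u_2,u_3)\delta^2=Y(\delta^2u_1,u_2,u_3)$. So, by Lemma
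\ref{le:descent}(ii), $Y(\delta^2u_1,u_2,u_3)=0$ implies $Y(u_1,u_2,u_3)=0$. Hence
$Y(\cT_0,\cT,\cT)=0$. By the remark, $\delta_i\pi=0$ on $\cT_0$, and the claim follows.

\smallskip

\emph{Step 2: $x\in\delta\cT$.} By \eqref{eq:generic}, we can write $x=\sum_j[a_j,b_j]$ and find
$d\in\cD$ with $dx=x$. Put $y=\sum_j(da_j\circ b_j-a_j\circ db_j)$. Subtracting
$x=\sum_j([da_j,b_j]+[a_j,db_j])$ from $\delta y$, we get
\[
\delta y-x=2\sum_j(da_j\circ\delta b_j-\delta a_j\circ db_j)=2\sum_j\Theta_d(a_j,b_j)-2x.
\]
By \eqref{eq:Theta} and Step 1, $\Theta_d$ takes values in $\cT_1\subseteq\delta\cT$. So $x=\delta t$
for some $t$, and $t\in\cT_0$.

\smallskip

\emph{Step 3: $\delta_i\pi=0$.} Let $k=Y(u_1,u_2,u_3)$. By Step 1, \eqref{eq:Y} and \eqref{eq:Theta},
we have $kt=0$ and $\Theta_k(t,v)=0$ for all $v$. But then $\Theta_k(t,v)=-x\circ kv=-k\delta v$. By
Lemma \ref{le:descent}(ii) we get $k=0$, and the remark applies to $\cT$.

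\smallskip

\emph{Step 4.} Apply $d\in\cD$ to the identity $\Omega(\delta u_1,u_2,u_3,u_4,x)=0$. With $u_5=dx$,
which is an arbitrary element of $\cT$, we get
\[
\Omega(\delta u_1,u_2,u_3,u_4,u_5)=\Omega(u_5\circ u_1,u_2,u_3,u_4,x).
\]
By Step 3, this element is killed by $\delta$, and it vanishes if $u_2\in\delta\cT$. As $\Omega$ is
alternating, it vanishes if any of $u_2,\dots,u_5$ lies in $\delta\cT$. Applying $\delta$ to it, we are
left with $\Omega(\delta^2u_1,u_2,\dots,u_5)=0$. So the $\cD$-invariant subspace
$\{u:\Omega(u,\cT,\cT,\cT,\cT)=0\}$ contains $\delta^2\cT=[\cT,x]$, which is nonzero by
\eqref{eq:generic}. Hence it is all of $\cT$.
\end{proof}

\subsection{Recovering a commutative algebra}

For $u,v\in\cT$, define $\Delta_{u,v}\in\End(\cD)$ by
\[
\Delta_{u,v}(d)=L(u,dv)-L(v,du).
\]
For $\cN_n$ this is the multiplication by the function $u\,\partial v-v\,\partial u$. The idea of
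recovering functions as operators on a Lie algebra of vector fields is Razmyslov's \cite{Razmyslov}.

\begin{lemma}\label{le:commute}
The operators $\Delta_{u,v}$ commute with each other.
\end{lemma}

\begin{proof}
Let $\Delta=\Delta_{y,z}$ and $\Gamma(a,b,c)=\Delta(L(a,b))c=yc(abz)-zc(aby)$. The difference
$\Gamma(a,b,c)-\Gamma(a,c,b)$ is $\pm\Omega(y,z,a,b,c)=0$. So $\Gamma$ is symmetric, and it is a
derivation in each argument. For $u_1,\dots,u_5\in\cT$, put
\[
\nu_{ij}=u_iu_j\Gamma(u_k,u_l,u_m),\qquad
\nu'_{ij}=\Gamma(u_i,u_j,u_ku_lu_m)=\nu_{kl}+\nu_{km}+\nu_{lm}.
\]
Applying $\Delta$ to \eqref{eq:four} gives $\sum_{j\neq i}\nu'_{ij}=0$. That is, the sum of the
$\nu_{kl}$ with $k,l\neq i$ is zero. Hence $\sum_{j\neq i}\nu_{ij}$ does not depend on $i$. Therefore
\[
[\Delta_{u_1,u_2},\Delta]\bigl(L(u_3,u_4)\bigr)u_5=(\nu_{15}-\nu_{25})-(\nu'_{15}-\nu'_{25})
=\sum_{j\neq1}\nu_{1j}-\sum_{j\neq2}\nu_{2j}=0.\qedhere
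\]
\end{proof}

\begin{theorem}\label{th:null}
Every simple null $J$-ternary algebra is isomorphic to $\cN_n$ for a unique $n\geq1$.
\end{theorem}

\begin{proof}
By Lemma \ref{le:commute}, there are a nonzero linear form $\epsilon$ on $\cD$ and an alternating form
$\chi$ on $\cT$ such that $\epsilon\Delta_{u,v}=\chi(u,v)\epsilon$. Let $\cT'\neq\cT$ be the radical of
the symmetric form $\eta(u,v)=\epsilon(L(u,v))$. By \eqref{eq:circ}, with $y$ in place of $x$, we have
$\Delta_{y,v}(L(y,u))=L(u,yyv)$. Applying $\epsilon$ and linearizing, we get, modulo $\cT'$,
\begin{equation}\label{eq:chi}
yyv\equiv\chi(y,v)y,\qquad 2\,yzv\equiv\chi(y,v)z+\chi(z,v)y.
\end{equation}
In particular $\chi\neq0$. The symmetry of $yzv$ in $z$ and $v$ gives
\begin{equation}\label{eq:cyclic}
\chi(y,v)z+\chi(v,z)y+\chi(z,y)v\equiv0.
\end{equation}
So $\cT/\cT'$ is spanned by any pair $y,v$ with $\chi(y,v)\neq0$.

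If $\dim\cT/\cT'=2$, then \eqref{eq:cyclic} gives $\chi(\cT',\cT)=0$. By \eqref{eq:chi}, $\cT'$ is an
ideal, so it is zero. Then $\cT$ is a plane with $yyv=\chi(y,v)y$, and this is $\cN_1$.

Otherwise $\eta$ has rank one. Fix $x$ with $\eta(x,x)=1$, so that $\eta(u,v)=\eta(x,u)\eta(x,v)$. Define
linear maps $\Phi\colon\cD\to\cO((1))$ and $\varphi\colon\cT\to\cO((1))$ by
\[
\Phi(d)=\sum_k\epsilon\bigl((\ad\,\delta)^kd\bigr)t^{(k)},\qquad
\varphi(u)=\Phi(R_u)=\sum_k\eta(x,\delta^ku)t^{(k)}.
\]
Then $\varphi(x)=1$, and the Leibniz rule gives $\Phi(L(u,v))=\varphi(u)\varphi(v)$. By
\eqref{eq:circ}, $\varphi(u\circ v)=\partial(\varphi(u)\varphi(v))$. By \eqref{eq:four},
$R_{uvw}=-L(u\circ v,w)-L(v\circ w,u)-L(w\circ u,v)$. Hence
\[
\varphi(uvw)=-2\,\partial\bigl(\varphi(u)\varphi(v)\varphi(w)\bigr)
=\partial\bigl(\varphi(u)\varphi(v)\varphi(w)\bigr).
\]
So $\varphi$ is a homomorphism of triple systems, and it is injective by simplicity.

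Let $U=\varphi(\cT)$ and $\cO=\partial^{-1}(U)$, so that $\dim\cO=\dim U+1$. We have $1\in U$ and
$\partial(U^3)=U$. Hence $U\subseteq U^2\subseteq U^3=\cO$. If $U^2=U$, then $U^3=U$, which is false. So
$U^2=U^3=\cO$, and $\cO$ is a subalgebra of $\cO((1))$, different from $\FF$ and invariant under
$\partial$. A nonzero $\partial$-invariant ideal of $\cO$ contains a series of order zero, whose cube is
a nonzero scalar. So Lemma \ref{le:ree} applies, and $\cT\cong\partial\cO\cong\cN_n$. The dimension
determines $n$.
\end{proof}

\section{The simple \texorpdfstring{$J$}{J}-ternary algebras and their Lie
superalgebras}\label{se:main}

It remains to put the three cases together. As in \cite{CE}, the exceptional Lie superalgebras are named
following \cite{BGL}, and each name stands for the simple subquotient of the corresponding
contragredient superalgebra.

\begin{theorem}\label{th:main}
Over an algebraically closed field of characteristic $3$, a finite-dimensional $J$-ternary algebra is
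simple if and only if it is isomorphic to an algebra in the following table. Here $n\geq1$, $\cO$ is a
transitive Jacobi algebra, and $\beta\in\{0,1\}$, with $\beta=1$ allowed only if $\cO$ is a Poisson
algebra. The last column gives $\Lss(\cT)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\cT&\dim\cT&\Lss(\cT)\\ \hline
\text{prototypical, first kind}&2km&\frosp(k\vert2m)\\
\text{prototypical, second kind}&2km&\frpsl(k\vert m)\\
\cT_{2,\epsilon}&2&\frosp(1\vert2)\\
\cT_8&8&\frbr(2;3)\\
\cT_{H_3(\cC)}&14,\,20,\,32,\,56&\frg(1,6),\ \frg(2,6),\ \frg(4,6),\ \frg(8,6)\\
\cC_1\otimes\cC_2&8,\,16,\,32,\,64&\frpsl(4\vert1),\ \frg(3,3),\ \frel(5;3),\ \frg(6,6)\\
\cF_n&3^n&K(1,1;n)\\ \hline
\TBr&4&\frosp(1\vert2)\oplus\frosp(1\vert2)\\
\cT(\cO,\beta)&2\dim\cO&\text{an abelian extension of }\frk(\cO)/Z\\
\cN_n&3^n-1&K(1,1;n)^{(1)}
\end{array}
\]
The weak Lie superalgebra $\Lss(\cT)$ fails to be a Lie superalgebra exactly for $\cT\cong\cT(\cO,1)$.
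\end{theorem}

\begin{proof}
The algebras in the table are simple by Section \ref{se:examples} and Theorem \ref{th:simpleJ}.
Conversely, Proposition \ref{pr:three} reduces the classification to Theorem \ref{th:null} if $\cJ=0$,
to Example \ref{ex:sts} if $\cJ=\FF\,\id$, to Theorem \ref{th:simpleJ} for any other simple $\cJ$, and to
Theorem \ref{th:local} otherwise.

The superalgebras in the first two rows are computed in \cite[Theorem 5.1]{CE}, and the third row is
immediate from $d_{x,y}=-\epsilon\gamma_{x,y}$. The next two rows are \cite[Theorem 3.2]{Eld06} (see
\cite[\S5.2]{CE}), the sixth is \cite[Theorem 6.10]{CE}, and the seventh is \cite{Smet2}. The last three
rows and the final assertion come from Proposition \ref{pr:TBr}, Theorem \ref{th:TO} and Proposition
\ref{pr:Nn}.
\end{proof}

The table has some repetitions in dimension $2$: the algebras $\cT_{2,-1}$ and $\cT(\FF,0)$ are
prototypical. Our last result says which simple Lie superalgebras the construction in \cite{CE,Smet1}
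can produce, starting from an arbitrary $J$-ternary algebra.

\begin{corollary}\label{co:simple}
Let $\cT$ be a finite-dimensional $J$-ternary algebra over $\FF$ such that $\Lss(\cT)$ is simple. Then
$\Lss(\cT)$ is isomorphic to some $\frosp(k\vert2m)$, $\frpsl(k\vert m)$ or $K(1,1;n)^{(1)}$, or to one
of
\[
\frbr(2;3),\quad\frg(1,6),\quad\frg(2,6),\quad\frg(4,6),\quad\frg(8,6),\quad\frg(3,3),\quad
\frel(5;3),\quad\frg(6,6).
\]
\end{corollary}

\begin{proof}
An ideal $\cI$ of $\cT$ gives the ideal $d_{\cI,\cT}\oplus\cI$ of $\Lss(\cT)$, so $\cT$ is simple (cf.\
\cite{Smet1}). The superalgebras of $\cF_n$, $\TBr$ and $\cT(\cO,\beta)$ are not simple, and the other
rows of the table give the list.
\end{proof}

\end{document}
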